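\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{examples}{Examples}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gk}{\operatorname{gk}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title{Asymptotic equidimensionality for simple vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

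\begin{document}

\begin{abstract}
For a simple, self-dual, finitely strongly generated vertex operator
algebra of CFT type, we show that the higher analogues of Zhu's
$C_2$-algebra are equidimensional along the associated variety up to a
bounded error. This is an asymptotic form of a conjecture of Arakawa and
Moreau.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The associated variety $X_V$ of a vertex algebra $V$ is the reduced
spectrum of Zhu's $C_2$-algebra $R_V$ \cite{Z,A}. When $V$ is simple, $X_V$
is the counterpart of the variety of a primitive ideal in the enveloping
algebra of a semisimple Lie algebra, which is irreducible \cite{BB,J}.
Arakawa and Moreau \cite[Conjecture 1]{AM1} conjectured that $X_V$ is
equidimensional whenever $V$ is a simple, finitely strongly generated
vertex operator algebra of CFT type.

\subsection{}
The evidence in the literature comes from particular families. Nilpotent
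Slodowy slices are treated in \cite{AM2}. For simple affine vertex algebras
there is a conjectural description of $X_V$ in \cite{SYZ}, and
irreducibility in type $A$ is proved in \cite{TA}. The results of \cite{R}
show that equidimensionality passes to finite orbifolds. We are interested
in what can be said about the components of $X_V$ with no model for $V$.

\subsection{}
The algebra $R_V$ is the first term $R_0$ of a sequence $R_0,R_1,R_2,\dots$
of quotient spaces of $V$. The space $R_e$ is a quantum analogue of the ring
of functions on the scheme of polynomial curves of degree $e$ in $X_V$. It
has a local dimension at each $p\in X_V$, regarded as a constant curve.
Since $X_V$ is a cone, the conjecture says that the local dimension of $R_0$
does not depend on $p$. Unless $X_V$ is a point, the dimension of $R_e$
turns out to grow linearly with $e$. For self-dual $V$ we prove the
following.
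\medskip
\begin{center}
\textit{The local dimensions of $R_e$ at any two points of $X_V$ differ\\
by an amount which is bounded independently of $e$.}
\end{center}
\medskip
The bound is explicit, and is deduced from a superadditivity property of
local dimensions (Theorem \ref{thm}). The statement fails without
simplicity.

Our argument borrows several ideas. Letting insertion points collide, and
keeping leading terms, is the fusion procedure of Feigin and Loktev
\cite{FL}. Our estimate for the order of vanishing is a quantitative
relative of Li's nondegeneracy theorem \cite{L2}. Points of $X_V$ are viewed
as translation invariant vacua, as in \cite{BG}, and vectors of bounded pole
order are modelled on the irregular vectors of \cite{G}. The closest earlier
work known to us is \cite{DGRZ}, where the two-point functions at a point of
$X_V$ are used to compare $V$ with a local algebra. That comparison concerns
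characters, whereas ours concerns the Gelfand--Kirillov dimensions of the
spaces $R_e$.

\subsection{}
We do not prove the conjecture of Arakawa and Moreau itself. Our comparison
of two points raises $e$ by two, so it does not give equality at $e=0$. We
also assume self-duality, which the conjecture does not.

The theorem is stated in \S\ref{main}, and \S\ref{appl} gives its
consequences for the components of $X_V$. Some lemmas are collected in
\S\ref{prelim}, and the proof occupies \S\ref{proof}.

\section{The Main Theorem}\label{main}

\subsection{Conventions}\label{conv}
Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra with
$V_0=\C\vac$ and translation operator $\partial$. For homogeneous $a$ we
write
\[
Y(a,z)=\sum_n a_{(n)}z^{-n-1}=\sum_k a_kz^{-k-\wt a},
\]
so that $a_k$ lowers weights by $k$. We have the commutator formula
\begin{equation}\label{comm}
[a_{(m)},b_{(n)}]=\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+n-j)} .
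\end{equation}
We fix homogeneous strong generators $a^1,\dots,a^r$ of weights
$\Delta_1,\dots,\Delta_r\geq1$, and let $\Delta$ be the largest of these
weights. Thus $V$ is spanned by the vectors
$a^{i_1}_{(-n_1)}\cdots a^{i_s}_{(-n_s)}\vac$ with all $n_j\geq1$.

If $V$ is simple and $L_1V_1=0$, then $V$ has a nondegenerate symmetric
invariant form \cite{FHL,L1}, and we call $V$ \textit{self-dual}. Distinct
weight spaces are orthogonal for this form, and
\begin{equation}\label{form}
(a_ku,v)=(-1)^{\wt a}\sum_{j\geq0}\frac1{j!}\,\bigl(u,(L_1^ja)_{-k}v\bigr).
\end{equation}

Let $C_2(V)$ be the span of the vectors $a_{(-2)}b$. Then $R_V=V/C_2(V)$ is
a graded commutative algebra, generated by the classes of the $a^i$, with
product induced by $a_{(-1)}b$. The grading makes $\C^\times$ act on
$X=X_V$, contracting it to a point $0$. Write $X^\zeta$ for the fixed locus
of $\zeta\in\C^\times$, and set
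\[
\sigma=\sum_{\zeta\in\C^\times}\dim X^\zeta .
\]
Since $a^i$ vanishes on $X^\zeta$ unless $\zeta^{\Delta_i}=1$, we have
$\sigma\leq\Delta_1+\dots+\Delta_r$.

\subsection{Higher $C_2$-quotients}\label{higher}
For a graded vector space $U=\bigoplus_{n\geq0}U_n\neq0$ with finite
dimensional pieces, put
\[
\gk U=\liminf_{N\to\infty}\frac{\log\dim U_{\leq N}}{\log N}.
\]

\begin{defn}
For an integer $e\geq0$ let
\[
C^e=\Span\{a_{(-n-1)}v:\ a\text{ homogeneous},\ n>e\wt a,\ v\in V\},
\qquad R_e=V/C^e ,
\]
and put $\Dim R_e=\gk R_e$.
\end{defn}

A point $p\in X$ defines a linear form $\chi:V\to R_V\to\C$. Put
$b^i=a^i-\chi(a^i)\vac$. For $k\in\Z$, let $\m_p^k$ be the span of the
monomials
\begin{equation}\label{mono}
b^{i_1}_{(-n_1)}\cdots b^{i_s}_{(-n_s)}\vac,\qquad n_j\geq1,\quad
n_1+\dots+n_s\geq k .
\end{equation}
Each $\m_p^k$ has finite codimension. Moreover $\m_p^k=V$ for $k\leq0$, and
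$\m_p^1=\ker\chi$.

\begin{defn}
The \textit{local dimension} of $R_e$ at $p$ is
\[
\Dim_pR_e=\liminf_{k\to\infty}\frac{\log\dim V/(C^e+\m_p^k)}{\log k}.
\]
\end{defn}

We have $R_0=R_V$, and the image of $\m_p^k$ in $R_V$ is the $k$th power of
the maximal ideal of $p$. Hence $\Dim R_0=\dim X$ and $\Dim_pR_0=\dim_pX$.
The inclusions $V_{\geq\Delta k}\subseteq\m_0^k\subseteq V_{\geq k}$ show
that $\Dim_0R_e=\Dim R_e$.

\begin{examples}
i) By the PBW theorem, $\Dim_pR_e=2e+1$ at every point for a universal
Virasoro algebra. For the universal affine vertex algebra of a simple Lie
algebra $\mathfrak g$, the value is $(e+1)\dim\mathfrak g$.

ii) Let $U$ be the universal Virasoro algebra of central charge $0$. Its
positive part $U_+$ is an ideal, so
$V=\C\vac\oplus U_+\oplus(U\otimes U)_+$ is a vertex operator subalgebra of
$U\times(U\otimes U)$. Here $X$ is a line and a plane meeting at $0$. Away
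from $0$, the local dimension of $R_e$ is $2e+1$ on the line and $4e+2$ on
the plane. So the difference can be unbounded when $V$ is not simple.
\end{examples}

\subsection{}\label{thm}
The precise form of our result is as follows.

\begin{thrm}
Let $V$ be a simple, self-dual, finitely strongly generated vertex operator
algebra of CFT type, and let $p\in X$.
\begin{enumerate}
\item For all $e,f\geq0$,
\[
\Dim_pR_{e+f+2}\geq\Dim R_e+\Dim_pR_f .
\]
\item For all $e\geq2$,
\[
0\leq\Dim R_e-\Dim_pR_e\leq2\sigma-\dim_pX .
\]
\item The limit $\alpha(V)=\lim_{e\to\infty}\Dim_pR_e/e$ exists and does not
depend on $p$. It satisfies
\[
\tfrac12\dim X\leq\alpha(V)\leq\sigma .
\]
\end{enumerate}
\end{thrm}

In particular $\alpha(V)=0$ if and only if $V$ is $C_2$-cofinite. In
Examples \ref{higher} (i) we have $\alpha(V)=\sigma$. If the coordinate ring
of $X$ is generated in weight one, then $\sigma=\dim X$.

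\section{Applications}\label{appl}

\subsection{Curves in the associated variety}\label{curves}
From now on $V$ satisfies the hypotheses of Theorem \ref{thm}. Let
$J_\infty R_V$ be the differential algebra freely generated by $R_V$, and
let
\[
S_e=\operatorname{Spec}\ J_\infty R_V/(\partial^na^i:\ n>e\Delta_i).
\]
The closed points of $S_e$ are the morphisms $c:\mathbb A^1\to X$ with
$\deg(a^i\circ c)\leq e\Delta_i$ for all $i$. Write $[p]$ for the constant
curve at $p$. The next corollary says that the supply of curves near any
point is governed by the largest component of $X$, whether or not the point
lies on it.

\begin{cor1}
For every $p\in X$ and every integer $k\geq0$,
\[
\dim_{[p]}S_{2k}\geq k\dim X+\dim_pX .
\]
Furthermore $\liminf_{e\to\infty}\dim_{[p]}S_e/e\geq\alpha(V)$.
\end{cor1}

\begin{proof}
Li's filtration $F^lV$ is spanned by the vectors
$v^1_{(-n_1-1)}\cdots v^s_{(-n_s-1)}\vac$ with $v^j\in V$, $n_j\geq0$ and
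$\sum n_j\geq l$. Its associated graded algebra is a quotient of
$J_\infty R_V$ \cite{L3}. By Lemma \ref{filt} (1) below we have
$F^lV\subseteq\m_p^l$. So $F$ induces a finite filtration on
$V/(C^e+\m_p^l)$.

Let $\mathfrak n$ be the maximal ideal of $[p]$. It is generated by the
elements $\partial^nb^i$, and a monomial \eqref{mono} with at least $l$
factors lies in $\m_p^l$. Hence the associated graded space of
$V/(C^e+\m_p^l)$ is a quotient of $\cO(S_e)/\mathfrak n^l$. It follows that
$\dim_{[p]}S_e\geq\Dim_pR_e$. The second assertion now follows from part (3)
of the theorem. The first follows by applying part (1) $k$ times with $e=0$.
\end{proof}

\subsection{}
This prevents any component of $X$ from being too small.

\begin{cor2}
Let $y_1,\dots,y_n\in R_V$ be homogeneous of positive weight. If some fibre
of $y=(y_1,\dots,y_n):X\to\C^n$ has an isolated point, then
\[
\wt y_1+\dots+\wt y_n\geq\alpha(V)\geq\tfrac12\dim X .
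\]
In particular, every irreducible component of $X$ has dimension at least
$\alpha(V)/\Delta$.
\end{cor2}

\begin{proof}
Let $p$ be isolated in its fibre. The map $c\mapsto y\circ c$ sends $S_e$ to
an affine space of dimension $\sum_j(e\wt y_j+1)$. Suppose that $c$ has the
same image as $[p]$ and is close enough to $[p]$. Then $c(0)=p$, and
$c(\mathbb A^1)$ is a connected subset of the fibre of $y$ through $p$. So
$c=[p]$. Therefore $\dim_{[p]}S_e\leq\sum_j(e\wt y_j+1)$, and we may apply
Corollary 1.

For the last assertion, take a smooth point $p$ of $X$ on the given
component, and choose local coordinates at $p$ from among the $a^i$.
\end{proof}

\section{Preliminaries to the proof of Theorem \ref{thm}}\label{prelim}

\subsection{}\label{filt}
We fix $p$ and abbreviate $\m_p^k$ to $\m^k$.

\begin{lem}
$(1)$ For all $v\in V$ and $k,n\in\Z$ we have
$v_{(n)}\m^k\subseteq\m^{k-n-1}$.

$(2)$ For all $e\geq0$ we have $\Dim_pR_e\leq\Dim R_e$.
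\end{lem}

\begin{proof}
(1) By definition, $b^i_{(-m)}\m^k\subseteq\m^{k+m}$ for $m\geq1$. Also
$[\partial,b^i_{(-m)}]=m\,b^i_{(-m-1)}$, so
$\partial\m^k\subseteq\m^{k+1}$. Consequently $v_{(n)}\vac\in\m^{-n-1}$ for
all $v$ and $n$.

We now use induction on the length of a monomial \eqref{mono}, for all $v$
and $n$ at once. Write the monomial as $b^i_{(-m)}u$ with $u\in\m^{k-m}$. By
\eqref{comm},
\[
v_{(n)}b^i_{(-m)}u=b^i_{(-m)}v_{(n)}u
-\sum_{j\geq0}\binom{-m}j(b^i_{(j)}v)_{(n-m-j)}u .
\]
Every term on the right lies in $\m^{k-n-1}$ by induction.

(2) A monomial \eqref{mono} equals the corresponding monomial in the $a^i$
plus terms of lower weight. So the span of the top weight components of the
elements of $C^e+\m_p^k$ contains $C^e+\m_0^k$. Passing to top weight
components preserves codimension. Hence
$\dim V/(C^e+\m_p^k)\leq\dim V/(C^e+\m_0^k)$.
\end{proof}

\subsection{Vectors of bounded pole order}\label{poles}
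For a real number $d\geq1$, define the graded subspace
\[
V[d]=\{v\in V:\ a_kv=0\text{ for all homogeneous $a$ and all }
k>(d-1)\wt a\}.
\]
If $d$ is an integer, the condition says that $a_{(j)}v=0$ for
$j\geq d\wt a$. In other words, $Y(a,z)v$ has a pole of order at most
$d\wt a$.

\begin{lem}
$(1)$ If $a^i_kv=0$ for all $i$ and all $k>(d-1)\Delta_i$, then $v\in V[d]$.

$(2)$ For an integer $e\geq0$, the space $V[e+2]$ is the orthogonal
complement of $C^e$. So $V[e+2]$ and $R_e$ have the same graded dimension.

$(3)$ $V[1]=\C\vac$.
\end{lem}

\begin{proof}
(1) Put $\beta=d-1$. Call a homogeneous vector $a$ \textit{good} if $a_kv=0$
for all $k>\beta\wt a$. The vacuum and the generators are good. So are the
derivatives of good vectors, because $(\partial a)_k=-(k+\wt a)a_k$.

Assume that all vectors of weight less than $w$ are good. By strong
generation, it suffices to show that $a_{(-1)}b$ is good when $a$ and $b$
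are good and their weights add up to $w$. The mode $(a_{(-1)}b)_k$ is a sum
of products of $a_l$ and $b_{k-l}$, taken in one order or the other. If
$k>\beta w$, then one of the two factors kills $v$. Their commutator also
kills $v$, since by \eqref{comm} it is a combination of $k$th modes of
vectors of weight less than $w$. So each product kills $v$.

(2) The space $C^e$ is spanned by the vectors $a_{-k}u$ with
$k>(e+1)\wt a$. This inequality persists when $a$ is replaced by $L_1^ja$.
Thus \eqref{form} gives both inclusions.

(3) By \eqref{form}, $V[1]$ is orthogonal to all $a_{-k}u$ with $k>0$. These
vectors span $\bigoplus_{n>0}V_n$.
\end{proof}

\subsection{}\label{incr}
The constant $\sigma$ enters through the following estimate.

\begin{prop}
For every integer $d\geq2$ we have $\gk V[d]\leq\gk V[d-1]+\sigma$.
\end{prop}

\begin{proof}
Let $\beta>0$ be real. Put $U=V[\beta+1]$ and $\zeta=e^{2\pi i\beta}$. For
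homogeneous $a$ let $\lambda(a)=a_{\beta\wt a}$, understood to be zero if
$\beta\wt a\notin\Z$.

By \eqref{comm}, the operator $[a_k,b_l]$ kills $U$ whenever
$k+l\geq\beta(\wt a+\wt b)$. It follows that the operators $\lambda(a)$
preserve $U$ and commute on it. Expanding a mode of $a_{(-1)}b$ as in Lemma
\ref{poles}, we find that $\lambda(a_{(-1)}b)=\lambda(a)\lambda(b)$ on $U$.
Also $\lambda(\partial a)=0$ on $U$. Since
$a_{(-2)}b=(\partial a)_{(-1)}b$, the map $\lambda$ makes $U$ an
$R_V$-module.

This action factors through the quotient $\overline R$ of $R_V$ by the ideal
generated by the homogeneous elements $a$ with $\beta\wt a\notin\Z$. The
variety of $\overline R$ is $X^\zeta$. By Lemma \ref{poles} (1), the common
kernel of the $\lambda(a^i)$ on $U$ is $U'=V[\beta+1-\varepsilon]$, for all
small $\varepsilon>0$. We will show that
\begin{equation}\label{step}
\gk U\leq\gk U'+\dim X^\zeta .
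\end{equation}

Let $y$ be a homogeneous operator on a graded space $W$ which strictly
lowers degrees. Then
$\dim W_{\leq N}\leq\dim(\ker y)_{\leq N}+\dim W_{\leq N-1}$, and so
\[
\dim W_{\leq N}\leq(N+1)\dim(\ker y)_{\leq N}.
\]
If moreover $y^s=0$, then $\dim W_{\leq N}\leq s\dim(\ker y)_{\leq N}$.

Apply the first bound successively to the members of a homogeneous system of
parameters of $\overline R$. Their common kernel $U''$ satisfies
$\gk U\leq\gk U''+\dim X^\zeta$. The $\lambda(a^i)$ are nilpotent on $U''$,
so the second bound gives $\gk U''=\gk U'$. This proves \eqref{step}.

Finally, let $\beta$ decrease from $d-1$ to $d-2$. By Lemma \ref{poles} (1),
the space $V[\beta+1]$ changes only on passing one of the finitely many
$\beta\in(d-2,d-1]$ for which some $\beta\Delta_i$ is an integer. These give
distinct values of $\zeta$. Adding the inequalities \eqref{step} completes
the proof.
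\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proof}

\subsection{}
We first deduce (2) and (3) from (1). Put $\gamma(d)=\gk V[d]$. By Lemma
\ref{poles}, $\gamma(1)=0$ and $\gamma(e+2)=\Dim R_e$. For $e\geq2$, part
(1) with $f=0$, Lemma \ref{filt} (2) and Proposition \ref{incr} give
\[
\gamma(e)+\dim_pX\leq\Dim_pR_e\leq\gamma(e+2)\leq\gamma(e)+2\sigma .
\]
This proves (2).

Part (1) at $p=0$ says that $\gamma$ is superadditive on the integers
$d\geq2$, and Proposition \ref{incr} gives $\gamma(d)\leq(d-1)\sigma$. By
Fekete's lemma, $\gamma(d)/d$ converges to its supremum, which lies between
$\gamma(2)/2=\frac12\dim X$ and $\sigma$. Together with (2), this proves
(3).

\subsection{}\label{setup}
We turn to (1). Let $K_{\leq k}\subseteq V^*$ be the space of linear forms
vanishing on $\m^{k+1}$, and let $K=\bigcup_kK_{\leq k}$. Thus
$K_{\leq0}=\C\chi$, and $K_{\leq k}=0$ for $k<0$. Filter $P=K\otimes V$ by
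\[
P_{\leq N}=\sum_{k+l=N}K_{\leq k}\otimes V_{\leq l}.
\]
Define a linear map $\Phi$ on $P$ by
\[
\Phi(\varphi\otimes v)(u)=\varphi\bigl(Y(v,z)u\bigr),\qquad u\in V .
\]
Lemma \ref{filt} (1) shows that
\begin{equation}\label{order}
\text{for $\xi\in P_{\leq N}$, the coefficient of $z^j$ in $\Phi(\xi)$ lies
in $K_{\leq N-j}$.}
\end{equation}
In particular $\Phi(\xi)\in z^NV^*[[z^{-1}]]$, and each $\Phi(\xi)(u)$ is a
Laurent polynomial. We extend $\Phi(\xi)(u)$ to be
$\C[z^{\pm1}]$-linear in both $\xi$ and $u$.

For $a\in V$ and $F=\sum_mF_m(z)x^m\in\C[x^{\pm1},z^{\pm1}]$, put
$a(F)=\sum_mF_m(z)a_{(m)}$. By \eqref{comm},
\begin{equation}\label{ward}
\Phi(\xi)\bigl(a(F)u\bigr)=\Phi(T_{a,F}\,\xi)(u),
\end{equation}
where
\[
T_{a,F}(\varphi\otimes v)=\bigl(\varphi\circ a(F)\bigr)\otimes v
-\varphi\otimes\sum_{j\geq0}\frac{\partial_x^jF|_{x=z}}{j!}\,a_{(j)}v .
\]

Put $c=3+2\Delta$. Let $E\subseteq P_{\leq N}$ be a subspace of finite
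dimension $M$. The proof rests on two claims.

\begin{claim}[\textbf{1}]
There are a basis $\xi_1,\dots,\xi_M$ of $E$ and vectors
$u_1,\dots,u_M\in V[z]$, of degree at most $cN$ in $z$, such that
$\det\bigl(\Phi(\xi_i)(u_j)\bigr)=1$.
\end{claim}

\begin{claim}[\textbf{2}]
There are series $\psi_1,\dots,\psi_{M'}\in V^*[[z^{-1}]]$, with
$M'\geq M/2$, which lie in the $\C((z^{-1}))$-span of $\Phi(E)$ and whose
constant terms are linearly independent elements of $K_{\leq2(c+1)N}$.
\end{claim}

Granting these, we take $N=2k$ and
\[
E=\{\varphi\in K_{\leq k}:\ \varphi(C^f)=0\}\otimes V[e+2]_{\leq k}.
\]
Let $a$ be homogeneous of weight $w\geq1$, let $n>(e+f+2)w$, and put
\[
F=x^{-n-1}(1-x/z)^{(e+2)w}.
\]
The operator $a(F)$ involves only modes $a_{(-m-1)}$ with $m>fw$. So
$\varphi\circ a(F)=0$ for every $\varphi$ that kills $C^f$. The function $F$
vanishes to order $(e+2)w$ at $x=z$, while $a_{(j)}$ kills $V[e+2]$ for
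$j\geq(e+2)w$. Hence $T_{a,F}E=0$.

By \eqref{ward} we get $\psi_i\circ a(F)=0$ for each $i$. Since
$a(F)\equiv a_{(-n-1)}$ modulo $z^{-1}$, the constant term of $\psi_i$
vanishes on $a_{(-n-1)}V$. It therefore vanishes on $C^{e+f+2}$. Claim (2)
and Lemma \ref{poles} (2) now yield
\[
\dim V/\bigl(C^{e+f+2}+\m^{4(c+1)k+1}\bigr)\ \geq\
\tfrac12\,\dim V/\bigl(C^f+\m^{k+1}\bigr)\cdot\dim(R_e)_{\leq k}.
\]
Taking logarithms and letting $k\to\infty$ gives part (1).

\bigskip
\noindent\textit{Proof of Claim (1)}: We proceed in three steps.

\medskip
(a) \textit{Lowering operators on $\gr P$.} We have
$\gr P=\gr K\otimes V$, and $\gr_0P$ is spanned by $\chi\otimes\vac$. For
$n\geq1$ there are operators of degree $-n$ on $\gr P$, given by
\[
A_{i,n}(\varphi\otimes v)=(\varphi\circ b^i_{(-n)})\otimes v,\qquad
B_{i,n}(\varphi\otimes v)=\varphi\otimes a^i_nv .
\]

Suppose that $\varphi\in K_{\leq k}\setminus K_{\leq k-1}$ with $k>0$. Then
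$\varphi$ is nonzero on a monomial \eqref{mono} with $\sum n_j=k$. If
$b^i_{(-n)}$ is the first factor of this monomial, then
$\varphi\circ b^i_{(-n)}\notin K_{\leq k-n-1}$. So the maps
$\varphi\mapsto\varphi\circ b^i_{(-n)}$ are jointly injective on $\gr_kK$.
By Lemma \ref{poles} (1) and (3), the $a^i_n$ with $n\geq1$ are jointly
injective on $V_l$ for $l>0$.

Thus, for $D>0$, no nonzero element of $\gr_DP$ is killed by all the
$A_{i,n}$ and $B_{i,n}$. A word in these operators of total degree $-D$ is a
map $\gr_DP\to\gr_0P=\C$. By induction on $D$, such words span the dual of
$\gr_DP$.

\medskip
(b) \textit{Test functions.} Define
\[
F^A_{i,n}=x^{-n}(1-z/x)^{n+\Delta_i},\qquad
F^B_{i,n}=-(z/x)^{2n+\Delta_i}(x-z)^{n+\Delta_i-1}.
\]
Both are polynomials in $z$ of degree at most $cn$. Note that for $j\geq0$
the mode $b^i_{(j)}=a^i_{(j)}$ lowers weights by $j+1-\Delta_i$.

The function $F^A_{i,n}$ equals $x^{-n}$ plus lower powers of $x$, and it
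vanishes to order $n+\Delta_i$ at $x=z$. So for $F=F^A_{i,n}$ the operator
$T_{b^i,F}$ lowers the filtration of $P[z^{\pm1}]$ by $n$, and it induces
$A_{i,n}$ on the associated graded space.

The function $F^B_{i,n}$ involves only powers $x^{-m}$ with $m\geq n+1$, and
its Taylor series at $x=z$ starts with $-(x-z)^{n+\Delta_i-1}$. So for
$F=F^B_{i,n}$ the operator $T_{b^i,F}$ also lowers the filtration by $n$,
and it induces $B_{i,n}$.

\medskip
(c) \textit{A triangular matrix.} Consider a word $\omega$ of total degree
$-D$. Let $F_1,\dots,F_s$ be the test functions of its letters, in the order
in which the letters act, and let $b^{i_1},\dots,b^{i_s}$ be the
corresponding generators. Put
\[
u_\omega=b^{i_1}(F_1)\cdots b^{i_s}(F_s)\vac\in V[z].
\]
This has degree at most $cD$ in $z$. We have
$\Phi(\chi\otimes\vac)(\vac)=1$. So, by \eqref{ward} and (b), for
$\xi\in P_{\leq D}$ the value $\Phi(\xi)(u_\omega)$ is the constant obtained
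by applying $\omega$ to the class of $\xi$ in $\gr_DP$. In particular it is
zero for $\xi\in P_{\leq D-1}$.

Choose a basis $\xi_1,\dots,\xi_M$ of $E$ whose symbols in $\gr P$ are
linearly independent, with degrees $D_1\leq\dots\leq D_M\leq N$. By (a), we
can find a linear combination $u_j$ of the vectors $u_\omega$, for words
$\omega$ of degree $-D_j$, such that $\Phi(\xi_i)(u_j)=\delta_{ij}$ whenever
$D_i=D_j$. We also have $\Phi(\xi_i)(u_j)=0$ whenever $D_i<D_j$. The matrix
is therefore unitriangular, and Claim (1) follows.

\bigskip
\noindent\textit{Proof of Claim (2)}: Let $\cO=\C[[z^{-1}]]$ and
$E_\cO=E\otimes\cO$. Extend $\Phi$ linearly to $E\otimes\C((z^{-1}))$, and
let
\[
\Lambda=\{\eta\in E\otimes\C((z^{-1})):\ \Phi(\eta)\in V^*[[z^{-1}]]\}.
\]
By \eqref{order}, $\Lambda$ contains $z^{-N}E_\cO$. If $\eta\in\Lambda$,
then $\Phi(\eta)(u_j)\in z^{cN}\cO$ for all $j$. Since the matrix in Claim
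(1) is invertible, $\Lambda\subseteq z^LE_\cO$ for some $L$. So $\Lambda$ is
an $\cO$-lattice.

By the theory of elementary divisors, there are an $\cO$-basis
$\eta_1,\dots,\eta_M$ of $E_\cO$ and integers $d_i\leq N$ such that the
vectors $z^{-d_i}\eta_i$ form a basis of $\Lambda$. Put
$\psi_i=z^{-d_i}\Phi(\eta_i)$. The constant term map from $\Lambda$ to $V^*$
has kernel $z^{-1}\Lambda$. Hence the constant terms of the $\psi_i$ are
linearly independent.

By Claim (1), the determinant of $\bigl(\Phi(\eta_i)(u_j)\bigr)$ is a unit
of $\cO$. The entries in the $i$th row of this matrix lie in
$z^{d_i+cN}\cO$. Hence $\sum_i(d_i+cN)\geq0$, that is,
\[
\sum_{i=1}^M(N-d_i)\leq(c+1)NM .
\]
The summands are nonnegative, so $N-d_i\leq2(c+1)N$ for at least half of the
indices $i$.

Write $\eta_i=\sum_{l\geq0}z^{-l}\eta_{il}$ with $\eta_{il}\in E$. The
constant term of $\psi_i$ is the sum over $l$ of the coefficient of
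$z^{d_i+l}$ in $\Phi(\eta_{il})$. By \eqref{order}, this sum is finite and
lies in $K_{\leq N-d_i}$. Keeping those $\psi_i$ for which
$N-d_i\leq2(c+1)N$, we obtain Claim (2), and with it the theorem. \qed

\end{document}
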